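# A Third of the Maximin Share on Every Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

Indivisible goods form the vertices of a graph, and each of $n$ agents with additive utilities must receive a connected set of goods. It has been open whether every agent can always be given a constant fraction of her maximin share. We prove that she can: on every graph, the fraction $n/(3n-3)>1/3$ is attainable. The guarantee holds even against a stronger benchmark, in which an agent may split goods among overlapping bundles. The same allocation gives every agent her full 1-out-of-$(3n-3)$ maximin share. Both maximin guarantees carry over to graphical cake cutting.

## 1. The problem and previous results

Let $G=(V,E)$ be a finite graph. A set $S\subseteq V$ is *connected* if it is empty or induces a connected subgraph. Agent $i\in\{1,\dots,n\}$ has a utility function $u_i:V\to\mathbb R_{\ge0}$, extended additively to sets. For a positive integer $d$, the *1-out-of-$d$ maximin share* is

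$$\mathrm{MMS}_d(u)=\max\Big\{\min_{1\le s\le d}u(P_s):\ P_1,\dots,P_d\text{ pairwise disjoint and connected}\Big\}.$$

The *maximin share* is $\mathrm{MMS}_n(u)$. If $G$ is connected, requiring the $P_s$ to cover $V$ does not change these values.

This model is due to Bouveret, Cechlárová, Elkind, Igarashi and Peters [6]. Blažej, Dębski, Lonc, Piecyk and Rzążewski [5, Question 1] state the following question and describe it as "wide open".

> **Question.** Is there a constant $\alpha>0$ such that, for every connected graph and every set of agents, some allocation into connected bundles gives each agent at least $\alpha$ times her maximin share?

Previous work gives the following guarantees.

| Graphs | Fraction guaranteed | Source |
|---|---|---|
| Trees | $1$ | Bouveret et al. [6] |
| Complete graphs | at least $7/9$ | Huang and Zhou [12] |
| Cycles | $(\sqrt5-1)/2$ | Lonc and Truszczynski [14] |
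| Block-cactus graphs | $1/2$ | Blažej et al. [5] |
| Complete multipartite graphs | $1/4$ | Blažej et al. [5] |
| No induced $K_{1,q}$, with $q\ge3$ | $1/(q-1)$ | Lonc [13] |
| Split graphs, at most $2^q$ types of agent | $3/(7\cdot2^q-3)$ | Blažej et al. [5] |
| All connected graphs on $m\ge n$ vertices | $1/(m-n+1)$ | Bei et al. [4] |

To my knowledge, no absolute constant was known even for split graphs. No constant above $3/4$ is possible, even on cycles [14].

Guarantees of the form $\mathrm{MMS}_d$ with $d>n$ have been studied in *graphical cake cutting*, where edges are divisible and no point may be shared. Elkind, Segal-Halevi and Suksompong [9] attain $d=n+\mathrm{fvs}(G)$, where $\mathrm{fvs}$ is the feedback vertex number. Bei, Hummel and Suksompong [3] attain $d=n+(n-1)\,\mathrm{tw}(G)$, where $\mathrm{tw}$ is the treewidth. Both bounds allow monotone valuations, and both grow with the graph. For additive valuations, $d=n$ can fail for every $n\ge3$ [3].

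## 2. New results

We use a benchmark based on the overlapping coalition structures of Zick, Chalkiadakis, Elkind and Markakis [15]. Regard each good as a player with one unit of weight, which it may split among several connected coalitions. The *overlapping share* $\mathrm{OS}_d(u)$ is the largest $\mu$ for which there are numbers $c_S\ge0$, indexed by the connected sets $S$ with $u(S)\ge\mu$, such that

$$\sum_{S\ni v}c_S\le1\quad\text{for all }v\in V,\qquad\qquad\sum_S c_S\ge d. \tag{1}$$

The value $\mu=0$ is feasible using $S=\emptyset$. The maximum exists because $u$ takes finitely many values on sets. Giving weight 1 to each part of a maximin partition shows that $\mathrm{OS}_d(u)\ge\mathrm{MMS}_d(u)$. The quantity $\mathrm{OS}_d$ is the connected version of the AnyPrice share [2] with entitlement $1/d$.

**Theorem 1.** *For every finite graph and every $n\ge2$ agents with nonnegative additive utilities, there are pairwise disjoint connected sets $A_1,\dots,A_n$ such that*

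$$u_i(A_i)\ \ge\ \frac{d}{3n-3}\,\mathrm{OS}_d(u_i)\ \ge\ \frac{d}{3n-3}\,\mathrm{MMS}_d(u_i)$$

*for every agent $i$ and every integer $d$ with $n\le d\le3n-3$. If the graph is connected, the sets can be chosen to cover $V$.*

Taking $d=n$ answers the Question with $\alpha=1/3$. It also improves the bounds in the table for complete multipartite graphs, for split graphs with two or more types, and for graphs with no induced $K_{1,q}$ when $q\ge5$.

Taking $d=3n-3$ gives every agent her full 1-out-of-$(3n-3)$ share, whatever the graph. Section 5 transfers these guarantees to graphical cakes. It also shows that no constant above $1/2$ is possible against $\mathrm{OS}_n$.

Theorem 1 follows from a structure theorem that does not involve utilities. Suppose each agent either *accepts* or *rejects* each connected set. Call her *monotone* if she rejects $\emptyset$ and accepts every connected superset of a set she accepts.

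A *partial allocation* is a list of pairwise disjoint connected sets, called *bundles*, with distinct owners, each of whom accepts her bundle. An agent who owns no bundle is *unserved*.

**Theorem 2.** *Consider a finite graph and finitely many monotone agents. Let $k$ be the largest number of bundles in a partial allocation. Then there exist a partial allocation with $k$ bundles, an integer $\ell$ with $0\le\ell\le k$, a set $X$ of $k-\ell$ vertices, and connected sets $R_1,\dots,R_{3\ell}$ such that, for every unserved agent:*

*(a) she rejects each of $R_1,\dots,R_{3\ell}$;*

*(b) every connected set she accepts intersects $X$ or is contained in $Z=R_1\cup\dots\cup R_{3\ell}$.*

### Where the ideas come from

The proof has two points of contact with [15], which does not consider fair division of goods.

The first is a resemblance: deviations in which agents withdraw only part of their resources can be controlled when coalitions form a hierarchy and reactions are local [15, Sections 4–5]. There the hierarchy is given as an interaction tree. Our graph is arbitrary, so we construct a hierarchy on the bundles and choose it extremally. Each deviation then displaces just one owner.

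The second, which we use in Section 3, is that dual prices bound what any overlapping coalition structure can earn [15, Section 7]. System (1) is the packing program of a linear bottleneck game in that sense, and Theorem 2 supplies a cheap dual solution to it.

The proof also borrows from other work. The first lexicographic choice is in the spirit of Győri's proof of the Győri–Lovász theorem [10]. The second follows Haxell's alternating-tree argument [11], used for allocation in [1]. Replacing an owner by an agent who accepts a subset of her bundle resembles the exchange step of [8]. For a single weight function, a structure similar to Theorem 2, also with a factor 3, is the balanced crown decomposition of Casel et al. [7].

Theorems 1 and 2 are proved from scratch.

## 3. Theorem 2 implies Theorem 1

For each agent put

$$t_i=\max_{n\le d\le3n-3}\ \frac{d}{3n-3}\,\mathrm{OS}_d(u_i).$$

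Give the empty set to every agent with $t_i=0$. Let each remaining agent accept a connected set $S$ exactly when $u_i(S)\ge t_i$. These agents are monotone, so Theorem 2 applies to them.

Suppose one of them, say $i$, is unserved. Then $k\le n-1$. Let $d$ attain the maximum defining $t_i$, and put $\mu=\mathrm{OS}_d(u_i)$. Thus

$$0<t_i=\frac{d\mu}{3n-3}\le\mu.$$

Define prices by

$$p(v)=\begin{cases}1&v\in X,\\ u_i(v)/\mu&v\in Z\setminus X,\\ 0&\text{otherwise.}\end{cases}$$

Agent $i$ accepts every connected set $S$ with $u_i(S)\ge\mu$. By (b), such a set intersects $X$ or lies in $Z\setminus X$. In both cases $p(S)\ge1$. With $c_S$ as in (1),

$$d\ \le\ \sum_S c_S\ \le\ \sum_S c_S\,p(S)\ \le\ p(V)\ \le\ k-\ell+\frac{u_i(Z)}{\mu}.$$

If $\ell=0$, this gives $d\le n-1$, which is false. If $\ell\ge1$, then (a) gives $u_i(Z)<3\ell t_i$. Since $d/(n-1)\ge1$, we obtain

$$d\ <\ k-\ell+\frac{\ell d}{n-1}\ \le\ \frac{kd}{n-1}\ \le\ d,$$

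again a contradiction. So every agent $i$ receives value at least $t_i$.

Now suppose $G$ is connected. If all the sets are empty, give $V$ to any agent. Otherwise, repeatedly add an unallocated vertex to an adjacent bundle until none remains. ∎

## 4. Proof of Theorem 2

Two connected sets *touch* if their union is connected. This happens exactly when they intersect, an edge joins them, or one of them is empty. In particular, **the empty set touches every connected set**. We identify a vertex with its singleton and a component with its vertex set.

### 4.1 Configurations

A *configuration* consists of:

- a partial allocation $A_1,\dots,A_k$ of the maximum size $k$, with any owners;
- a vertex $h_j\in A_j$ for each $j$, called the *hub* of $j$;
- a sequence $Q_1,\dots,Q_r$ of vertex sets, called *pieces*, where $r\ge0$.

The index $j$ names a bundle, not an agent, and the owner of bundle $j$ may change during the proof. We require three conditions.

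**(C1)** The pieces are connected and pairwise disjoint, and at most one is empty.

**(C2)** A piece that intersects $A_j$ is a component of $G[A_j\setminus\{h_j\}]$.

**(C3)** If some piece touches $A_j$, then the first such piece is disjoint from $A_j$ and touches $h_j$.

A piece that intersects $A_j$ *belongs to $j$*. A piece that intersects no bundle is *free*. By (C2), no piece contains a hub.

The first piece touching $A_j$, if there is one, is the *gate* of $j$. Its index is denoted $g(j)$. By (C3), the gate is also the first piece touching $h_j$, and every piece belonging to $j$ has index greater than $g(j)$.

If the gate of $j$ belongs to another bundle $j'$, then $g(j')<g(j)$. So the bundles, each extended by its gate, form a hierarchy of overlapping coalitions.

We use two operations.

*Truncation.* Deleting a final segment of the sequence of pieces leaves a configuration.

*Resetting hubs.* Suppose (C1) and (C2) hold, and (C3) holds for every bundle that intersects a piece. Then we get a configuration by choosing new hubs for the other bundles. Indeed, let $A_j$ be disjoint from all pieces. If some piece touches it, choose as hub a vertex of $A_j$ that touches the first such piece. Condition (C2) is vacuous for $A_j$, and no other bundle is affected.

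The *profile* of a configuration is $(|Q_1|,\dots,|Q_r|,0,0,\dots)$. Configurations exist, since we may take $r=0$. There are finitely many, since $r\le|V|+1$. Let $\Phi=(\Phi_1,\Phi_2,\dots)$ be the lexicographically largest profile. Call a configuration

- *tight* if $|Q_s|=\Phi_s$ for all $s\le r$;
- *optimal* if its profile is $\Phi$ and one of its pieces is empty.

Optimal configurations are tight, and truncations of tight configurations are tight.

### 4.2 Properties of optimal configurations

**Lemma 3.** *An optimal configuration exists. In every optimal configuration, each bundle has a gate, and each vertex is a hub or lies in a piece.*

*Proof.* Take a configuration with profile $\Phi$. If it has no empty piece, append one. The new piece is a valid gate for every bundle that had none, and the profile is unchanged. This proves existence.

In an optimal configuration every bundle touches the empty piece, so it has a gate. Suppose a vertex $v$ is not a hub and lies in no piece. If $v\in A_j$, append the component of $G[A_j\setminus\{h_j\}]$ containing $v$. By (C2), this component is disjoint from all existing pieces. If $v$ lies in no bundle, append $\{v\}$. In both cases no gate changes, so we get a configuration with a larger profile, a contradiction. ∎

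**Lemma 4.** *Consider a tight configuration with pieces $Q_1,\dots,Q_{s-1}$. Let $Y$ be a nonempty connected set disjoint from all bundles and all pieces.*

*(i) We have $|Y|\le\Phi_s$.*

*(ii) Suppose $Y$ touches no piece, but touches a bundle $A_j$ that has a gate. Let $C$ be the component of $G[(A_j\cup Y)\setminus\{h_j\}]$ containing $Y$. Then $|C|\le\Phi_s$.*

*Proof.* (i) Append $Y$ as a free piece. Conditions (C1) and (C2) hold. Every bundle that intersects a piece already had a gate, and keeps it. After resetting hubs we have a configuration, so $|Y|\le\Phi_s$ by the maximality of $\Phi$.

(ii) Replace $A_j$ by $A_j\cup Y$, which its owner accepts by monotonicity, and append $C$.

An old piece belonging to $j$ does not touch $Y$. It therefore remains a component of $G[(A_j\cup Y)\setminus\{h_j\}]$, different from $C$. Every other old piece is disjoint from $A_j\cup Y$. So (C1) and (C2) hold.

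No old piece touches $Y$, so $j$ keeps its gate and satisfies (C3). Every other bundle that intersects a piece also keeps its gate. After resetting hubs we have a configuration, so $|C|\le\Phi_s$. ∎

**Lemma 5.** *In a tight configuration, a vertex that lies in no bundle and no piece touches no piece.*

*Proof.* Suppose such a vertex $y$ touches a piece, and let $Q_s$ be the first one. Truncate the sequence to $Q_1,\dots,Q_{s-1}$.

If $Q_s$ was free, apply Lemma 4(i) with $Y=Q_s\cup\{y\}$.

If $Q_s$ belonged to $j$, then $g(j)<s$, so $j$ still has a gate. Apply Lemma 4(ii) with $Y=\{y\}$. The component $C$ contains $Q_s\cup\{y\}$.

Both cases give $|Q_s|+1\le\Phi_s$, contradicting $|Q_s|=\Phi_s$. ∎

**Lemma 6.** *Let $Q_s$ be a nonempty free piece of an optimal configuration.*

*(i) $Q_s$ touches no earlier piece.*

*(ii) If $Q_s$ touches a piece belonging to $j$, then $g(j)=s$.*

*Proof.* Truncate the sequence to $Q_1,\dots,Q_{s-1}$. The vertices of $Q_s$ now lie in no bundle and no piece, so Lemma 5 gives (i).

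For (ii), suppose that in the original configuration $Q_s$ touches a piece $Q_t$ belonging to $j$. Then $Q_s$ touches $A_j$, so $g(j)\le s$. If $g(j)<s$, then by (i) we can apply Lemma 4(ii) to the truncated configuration with $Y=Q_s$. The component $C$ contains $Q_s\cup Q_t$, so $|C|>|Q_s|=\Phi_s$, a contradiction. ∎

**Lemma 7.** *In an optimal configuration, every unserved agent rejects every piece.*

*Proof.* Suppose an unserved agent $i$ accepts $Q_t$. If $Q_t$ is free, giving it to $i$ yields a partial allocation with $k+1$ bundles, which is impossible. So $Q_t$ belongs to some $j$. Write $h=h_j$ and $s=g(j)$.

Truncate the sequence to $Q_1,\dots,Q_s$. All these pieces are disjoint from $A_j$. Replace $A_j$ by its subset $Q_t$, and make $i$ the owner in place of the previous one. The new bundle is disjoint from all remaining pieces, so we can reset its hub.

The result is a tight configuration. In it, the old hub $h$ lies in no bundle and no piece, yet touches $Q_s$. This contradicts Lemma 5. ∎

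### 4.3 Moving pieces between bundles

Fix an optimal configuration $\mathcal C_0$. From now on the hubs and the sequence of pieces never change. The gate of $j$ is the first piece touching $h_j$, so the gates do not change either.

A nonempty piece $Q_s$ is *available to $j$* if it touches $h_j$ and $s>g(j)$. This relation is also fixed. We allow two moves.

- **Absorb.** If a free piece $Q_s$ is available to $j$, replace $A_j$ by $A_j\cup Q_s$.
- **Release.** If $Q_s$ belongs to $j$ and an unserved agent accepts $A_j\setminus Q_s$, replace $A_j$ by $A_j\setminus Q_s$ and make that agent its owner.

In the second move, $A_j\setminus Q_s$ is connected. It consists of $h_j$ and some components of $G[A_j\setminus\{h_j\}]$, each of which is adjacent to $h_j$.

**Lemma 8.** *Each move turns an optimal configuration into an optimal configuration.*

*Proof.* Each move gives a partial allocation with $k$ bundles and leaves the pieces unchanged. It remains to check (C2) and (C3) for $j$.

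Consider Absorb. By Lemma 3 and (C2), the pieces belonging to $j$ cover $A_j\setminus\{h_j\}$. Since $s\ne g(j)$, Lemma 6(ii) shows that $Q_s$ touches none of them. So $Q_s$ becomes a new component, the old components are unchanged, and (C2) holds. By Lemma 6(i), none of $Q_1,\dots,Q_{g(j)}$ touches $Q_s$, so (C3) holds.

Consider Release. One component is removed and becomes free, so (C2) holds. The bundle shrinks but keeps its hub, so (C3) holds. ∎

Call a configuration *reachable* if it arises from $\mathcal C_0$ by zero or more moves. Every reachable configuration is optimal.

Call a nonempty piece $Q_s$ *pinned* if at least one of the following holds.

**(P1)** It touches an earlier piece.

**(P2)** It touches a later piece that belongs, in $\mathcal C_0$, to a bundle $j$ with $g(j)\ne s$.

**Lemma 9.** *A pinned piece is not free in any reachable configuration, and it belongs to the same bundle in all of them.*

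*Proof.* A piece can pass from one bundle to another only by first becoming free. So it suffices to show that a pinned piece is never free.

A piece satisfying (P1) is never free, by Lemma 6(i). Hence it never changes bundle.

Now let $Q_s$ satisfy (P2), with later piece $Q_t$ and bundle $j$. Then $Q_t$ is nonempty and satisfies (P1), so it belongs to $j$ in every reachable configuration. Since $g(j)\ne s$, Lemma 6(ii) shows that $Q_s$ is never free. ∎

A *chain* in a reachable configuration is a sequence $(j_1,D_1),\dots,(j_\ell,D_\ell)$, with $\ell\ge0$, such that:

- $j_1,\dots,j_\ell$ are distinct bundle indices;
- each $D_a$ is a piece belonging to $j_a$;
- each $D_a$ is pinned, or is available to $j_b$ for some $b<a$.

Among all reachable configurations and all chains in them, choose a pair for which

$$\Psi=(|A_{j_1}|,\dots,|A_{j_\ell}|,0,0,\dots)$$

is lexicographically largest. Fix this pair for the rest of the proof, and put $L=\{j_1,\dots,j_\ell\}$.

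**Lemma 10.**

*(i) Every piece that is pinned, or is available to a member of $L$, belongs to a member of $L$.*

*(ii) Every unserved agent rejects $A_{j_a}\setminus D_a$ for each $a\le\ell$.*

*Proof.* (i) Let $D$ be such a piece. Suppose it is free. By Lemma 9 it is not pinned, so it is available to some $j_a$. Absorbing it into $j_a$ preserves the chain and increases $\Psi$, which is impossible.

So $D$ belongs to some $j$. If $j\notin L$, appending $(j,D)$ to the chain increases $\Psi$. Hence $j\in L$.

(ii) Suppose an unserved agent accepts $A_{j_a}\setminus D_a$. Release $D_a$. It is now free in a reachable configuration, so by Lemma 9 it is not pinned. It is therefore available to $j_b$ for some $b<a$. Absorb it into $j_b$.

The bundles $j_1,\dots,j_{b-1}$ are unchanged, and bundle $j_b$ has grown. So the first $b$ terms form a chain in the new reachable configuration, with a larger $\Psi$. This is a contradiction. ∎

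### 4.4 Completing the proof

Take the partial allocation of the chosen configuration, and set

$$X=\{h_j:j\notin L\}.$$

Then $|X|=k-\ell$. Let $R_1,\dots,R_{3\ell}$ be the connected sets

$$D_a,\qquad A_{j_a}\setminus D_a,\qquad Q_{g(j_a)}\qquad\qquad(a=1,\dots,\ell).$$

Their union $Z$ consists of the bundles in $L$ and their gates. Lemmas 7 and 10(ii) give property (a).

**Claim.** *If a piece $Q_s$ is not contained in $Z$, then every vertex outside $Q_s$ that is adjacent to $Q_s$ lies in $X$.*

*Proof.* The piece $Q_s$ is nonempty and is not the gate of any member of $L$. By Lemma 10(i), it is neither pinned nor available to a member of $L$. Let $w\notin Q_s$ be adjacent to $Q_s$. By Lemma 3, $w$ lies in a piece or is a hub.

Suppose $w\in Q_t$. Since $Q_s$ fails (P1), we have $t>s$. Then $Q_t$ satisfies (P1), so by Lemma 10(i) it belongs to some $j\in L$. By Lemma 9, it belongs to $j$ in $\mathcal C_0$ as well. Since $Q_s$ fails (P2), we have $g(j)=s$. So $Q_s$ is the gate of a member of $L$, a contradiction.

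Therefore $w=h_j$ for some $j$. Then $s\ge g(j)$, so $Q_s$ is the gate of $j$ or is available to $j$. Hence $j\notin L$, and $w\in X$. ∎

To prove (b), let $S$ be a connected set that avoids $X$ and contains a vertex $v\notin Z$. All hubs lie in $X\cup Z$, so by Lemma 3 the vertex $v$ lies in a piece $Q_s$. This piece is not contained in $Z$.

Since $S$ is connected and avoids $X$, the Claim gives $S\subseteq Q_s$. Every unserved agent rejects $Q_s$ by Lemma 7, so by monotonicity she rejects $S$. This proves (b) and completes the proof of Theorem 2. ∎

## 5. Graphical cakes and an upper bound

### Graphical cake cutting

In the model of [3, 9], the resource is a finite graph whose edges are real intervals. Each agent receives a connected finite union of intervals, and no point is given to two agents. The 1-out-of-$d$ maximin share is defined using $d$ disjoint sets of this kind. The supremum in that definition is attained [3, Section 2].

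**Corollary 11.** *For every graphical cake and every $n\ge2$ agents with additive valuations, there is an allocation that gives each agent at least $d/(3n-3)$ times her 1-out-of-$d$ maximin share, for every integer $d$ with $n\le d\le3n-3$. In the notation of [3], $\mathrm{MMSRankAdd}(G,n)\le3n-3$ for every graph $G$.*

*Proof.* For each agent and each such $d$, fix $d$ sets attaining her share. Mark all vertices of the cake and all endpoints of the finitely many intervals in these sets. Call the marked points, and the open segments between consecutive marked points, *cells*.

Form a graph $H$ on the cells by joining each segment to its two endpoints. Each agent values a cell as she does in the cake. A set of cells is connected in $H$ exactly when its union is connected in the cake.

Each fixed set is a union of cells, so each of the shares in question is at least as large in $H$ as in the cake. Apply Theorem 1 to $H$ and give each agent the union of her cells. ∎

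Additivity cannot simply be dropped here. For monotone valuations, two agents on the complete graph $K_m$ already require $d=\lfloor2m/3\rfloor+1$ [3, Theorem 4.11].

### An upper bound for the overlapping share

**Proposition 12.** *For every $n\ge6$, there are a connected graph and a common utility function $u$ such that every allocation into connected bundles gives some agent at most $\mathrm{OS}_n(u)/2$, and $\mathrm{OS}_n(u)>0$.*

*Proof.* Take $n-2$ disjoint triangles whose vertices have value 1. Add a vertex $z$ of value 0, adjacent to one vertex of each triangle.

Give weight $1/2$ to every triangle edge, viewed as a connected set of value 2. Every vertex carries weight at most 1, and the total weight is $3(n-2)/2\ge n$. So $\mathrm{OS}_n(u)\ge2$.

A connected set of value greater than 1 contains $z$ or two vertices of one triangle. At most $n-1$ such sets can be pairwise disjoint. So some agent receives value at most 1. ∎

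## 6. What remains open

Theorem 1 settles the existence of a universal constant but does not determine its best value. For the maximin share, the best constant lies in $[1/3,\,3/4]$, where the upper bound is from [14]. For the overlapping share it lies in $[1/3,\,1/2]$. The proof gives no polynomial bound on the number of lexicographic improvements, so finding such an allocation in polynomial time also remains open.

## References

1. A. Asadpour, U. Feige, A. Saberi. Santa Claus meets hypergraph matchings. *ACM Transactions on Algorithms* 8, 2012.
2. M. Babaioff, T. Ezra, U. Feige. Fair-share allocations for agents with arbitrary entitlements. *EC*, 2021.
3. X. Bei, H. Hummel, W. Suksompong. Ordinal maximin guarantees in graphical cake cutting. arXiv:2612.14111, 2026.
4. X. Bei, A. Igarashi, X. Lu, W. Suksompong. The price of connectivity in fair division. *SIAM Journal on Discrete Mathematics* 36, 2022. arXiv:1908.05433.
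5. V. Blažej, M. Dębski, Z. Lonc, M. Piecyk, P. Rzążewski. On approximate MMS allocations on restricted graph classes. arXiv:2508.06343, 2025.
6. S. Bouveret, K. Cechlárová, E. Elkind, A. Igarashi, D. Peters. Fair division of a graph. *IJCAI*, 2017. arXiv:1705.10239.
7. K. Casel, T. Friedrich, D. Issac, A. Niklanovits, Z. Zeif. Balanced crown decomposition for connectivity constraints. *ESA*, 2021. arXiv:2011.04528.
8. B. R. Chaudhury, T. Kavitha, K. Mehlhorn, A. Sgouritsa. A little charity guarantees almost envy-freeness. *SIAM Journal on Computing* 50, 2021.
9. E. Elkind, E. Segal-Halevi, W. Suksompong. Graphical cake cutting via maximin share. *IJCAI*, 2021. arXiv:2105.04755.
10. E. Győri. On division of graphs to connected subgraphs. In *Combinatorics (Keszthely, 1976)*, 1978. See also A. Hoyer, R. Thomas, The Győri–Lovász theorem, arXiv:1605.01474.
11. P. E. Haxell. A condition for matchability in hypergraphs. *Graphs and Combinatorics* 11, 1995.
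12. X. Huang, S. Zhou. An FPTAS for 7/9-approximation to maximin share allocations. arXiv:2511.13056, 2025.
13. Z. Lonc. Approximating fair division on D-claw-free graphs. *IJCAI*, 2023.
14. Z. Lonc, M. Truszczynski. Maximin share allocations on cycles. *Journal of Artificial Intelligence Research* 69, 2020. arXiv:1905.03038.
15. Y. Zick, G. Chalkiadakis, E. Elkind, E. Markakis. Cooperative games with overlapping coalitions: charting the tractability frontier. arXiv preprint, July 2014.
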